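\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,a4wide}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage[hidelinks]{hyperref}
\DontPrintSemicolon
\SetKwInOut{Input}{Input}\SetKwInOut{Output}{Output}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\findf}{\textsf{findFrequency}}
\newcommand{\perl}{\textsf{periodLattice}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\title[Spectral Omega: Computing Ehrhart Periods]{Spectral Omega: A Polynomial-Time Algorithm for Computing Ehrhart Periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

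\begin{abstract}
Spectral Omega is a deterministic algorithm that finds the minimum period of the Ehrhart quasi-polynomial of a rational polytope. In fixed dimension it runs in polynomial time. This proves a conjecture made in 2005 by Woods, whose own method has to factor the denominator of the polytope. Like the Polyhedral Omega algorithm of Breuer and Zafeirakopoulos, it computes with formal sums of lifted polyhedra and passes to rational functions only at the very end. From Fourier sampling we take the idea of locating a frequency digit by digit. The lifting turns the energy of a set of frequencies into a lattice point sum of bounded dimension, so that sampling is no longer needed. The algorithm also finds the minimum period of each Ehrhart coefficient and the period lattices of vector partition functions. In variable dimension we show that the problem is NP-hard even for simplices, although the periods of any fixed number of leading coefficients of a simplex remain computable in polynomial time.
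\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This article is about finding the minimum period of an Ehrhart quasi-polynomial without factoring integers. Our algorithm, Spectral Omega, draws on two areas: the symbolic treatment of lattice point generating functions, and Fourier sampling. We develop what we need from both, apart from one theorem that is quoted in Section~\ref{sec:conversion}. We first state the problem and review what each area offers, and then describe our results.

\subsection*{Ehrhart Quasi-Polynomials and their Periods}

Let $P=\{x\in\RR^d \mid Ax\geq b\}$ be a non-empty polytope, where $A$ and $b$ are integral. Its \emph{denominator} is the least positive integer $N$ for which $NP$ has integer vertices. By Ehrhart's theorem \cite{BeckRobins}, there are unique $N$-periodic functions $c_0,\ldots,c_d:\ZZ\to\QQ$ with
\[
  L_P(t):=\#(tP\cap\ZZ^d)=c_d(t)t^d+\ldots+c_1(t)t+c_0(t)
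\]
for all positive integers $t$. A \emph{period} of $L_P$ is a common period of the $c_j$. The minimum period divides $N$, and it can be smaller. For example, the triangle with vertices $(0,0)$, $(N,0)$ and $(1,\frac{N-1}{N})$ has denominator $N$ and minimum period $1$. In fact, every divisor of $N$ is the minimum period of some polygon with denominator $N$ \cite{McAllisterWoods}. This phenomenon, called \emph{period collapse}, also occurs for polytopes from representation theory, and it has mostly been studied one family at a time \cite{Bohnert,FPRR,HaaseMcAllister}. We are interested in the general computational question.

\begin{problem}[Minimum Ehrhart Period]\label{prb:period}
\mbox{}

\textbf{Input:} $A\in\ZZ^{m\times d}$ and $b\in\ZZ^m$, in binary, defining a non-empty polytope $P$.

\textbf{Output:} The minimum period of $L_P$.
\end{problem}

Already for $d=2$ the denominator can be exponential in the length of the input. Tabulating the $c_j$ is therefore not an option.

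\subsection*{Short Rational Functions}

Barvinok \cite{Barvinok} proved that in fixed dimension the generating function of the lattice points in a polytope can be written as a short sum of rational functions in polynomial time. Barvinok and Woods \cite{BarvinokWoods} then showed how to compute with such sums. On this basis, Woods \cite{Woods} gave a polynomial-time algorithm, for fixed $d$, that decides whether a \emph{given} integer is a period of $L_P$. If the prime factors of $N$ are known, they can be divided out for as long as this test succeeds. So Problem~\ref{prb:period} reduces to factoring. Woods conjectured that for fixed $d$ it can be solved in polynomial time outright. To our knowledge, the conjecture has remained open, and the reduction to factoring is the best result available.

Breuer and Zafeirakopoulos \cite{BZ} approach short rational functions through partition analysis. Their Polyhedral Omega algorithm encodes constraints as extra coordinates, by means of the MacMahon lifting. It then works with formal sums of symbolic cones and postpones the conversion to rational functions until all constraints have been processed. They do not consider periods.

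\subsection*{Fourier Sampling}

A second way to find a period is to find the frequencies at which the Fourier transform is non-zero. Shor's quantum algorithm \cite{Shor} restricts a periodic function to a long window, samples from its power spectrum, and rounds the outcome. On a classical computer, Goldreich--Levin \cite{GoldreichLevin} and Kushilevitz--Mansour \cite{KushilevitzMansour} locate Fourier coefficients by splitting the frequencies into ever smaller classes and estimating the energy of each class. Versions for cyclic groups are given in \cite{AGS,Mansour}. These classical methods only detect coefficients that carry an inverse polynomial share of the energy, and a counting function need not have any.

\subsection*{Our Contribution}

We prove Woods' conjecture. For fixed $d$, Spectral Omega solves Problem~\ref{prb:period} in deterministic polynomial time, and it also finds the minimum period of each coefficient $c_j$ (Theorem~\ref{thm:applications}).

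The method is to carry out Fourier sampling by means of lattice point sums. Reducing modulo $N$, taking a difference, applying a window and restricting to a class of frequencies can all be expressed by extra coordinates and linear constraints. We keep these operations symbolic. The energy of a class of frequencies then becomes a sum over the lattice points of polytopes whose dimension does not grow during the search, and a single conversion to rational functions evaluates it to exponential accuracy. With this accuracy we can always follow the class of highest mean energy. The search ends at a non-zero Fourier coefficient, however flat the spectrum is.

Nothing in this argument is specific to one variable. We obtain a polynomial-time algorithm for the full lattice of periods of any periodic function on $\ZZ^k$ that is given by weighted lattice point counts in fixed dimension (Theorem~\ref{thm:main}). It applies to vector partition functions, to short rational functions, and to the leading Ehrhart coefficients of simplices of arbitrary dimension.

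Two hardness results mark the limits of the approach. If $d$ is part of the input, Problem~\ref{prb:period} is NP-hard for simplices. And although the minimum period is determined by the poles of the Ehrhart series, counting these poles is \#P-hard already for polygons.

\subsection*{Organization of this Article}

Section~\ref{sec:background} relates periods to frequencies and introduces our representation of counting functions. Section~\ref{sec:algorithm} describes Spectral Omega and shows that it is correct. The running time, the applications and the hardness results are the subject of Section~\ref{sec:complexity}. Section~\ref{sec:related} places the algorithm among earlier methods, and Section~\ref{sec:summary} collects open questions.

\section{Periods and their Geometric Interpretation}
\label{sec:background}

We write $\e(\alpha)=\exp(2\pi i\alpha)$, and $\|\alpha\|$ for the distance from $\alpha\in\RR$ to the nearest integer. Sums over boxes such as $[0,N)^k$ range over their integer points.

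\subsection{Periods and Frequencies}
\label{sec:frequencies}

The \emph{period lattice} of a function $g$ on $\ZZ^k$ is
\[
  \Lambda(g)=\{h\in\ZZ^k \mid \Delta_hg=0\},
  \qquad\text{where}\quad \Delta_hg(t)=g(t+h)-g(t).
\]
We call $g$ \emph{$N$-periodic} if $N\ZZ^k\subseteq\Lambda(g)$. In that case
\[
  g(t)=\sum_{\xi\in(\ZZ/N\ZZ)^k}\hat g(\xi)\,\e(\xi\cdot t/N),
  \qquad
  \hat g(\xi)=N^{-k}\sum_{t\in[0,N)^k}g(t)\,\e(-\xi\cdot t/N).
\]
A \emph{frequency} of $g$ is a $\xi$ with $\hat g(\xi)\neq0$. The Fourier coefficient of $\Delta_hg$ at $\xi$ is $(\e(\xi\cdot h/N)-1)\hat g(\xi)$, which gives the following.

\begin{lemma}\label{lem:duality}
Let $g$ be $N$-periodic. The frequencies of $\Delta_hg$ are the frequencies $\xi$ of $g$ with $\xi\cdot h\not\equiv0\pmod N$. In particular, $h\in\Lambda(g)$ if and only if $\xi\cdot h\equiv0\pmod N$ for all frequencies $\xi$ of $g$.
\end{lemma}

As an example, take $N=6$ and $g(t)=(t\bmod 6)+((t+3)\bmod 6)$. Each summand has all six frequencies. In the sum the odd ones cancel, and $g$ takes the values $3,5,7,3,5,7,\ldots$. The single frequency $\xi=2$ shows that all periods are divisible by $3$. We learn this from $\xi$ alone, without knowing the prime factors of $N$ beforehand.

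For $k=1$, frequencies correspond to poles. Suppose all non-zero poles $\zeta$ of a rational function are roots of unity. By partial fractions, the coefficient of $z^t$ in its expansion at the origin is $\sum_\zeta p_\zeta(t)\zeta^{-t}$ for large $t$, with non-zero polynomials $p_\zeta$. The minimum period of this quasi-polynomial is thus the least common multiple of the multiplicative orders of the $\zeta$. This applies in particular to the \emph{Ehrhart series} $\sum_{t\geq0}L_P(t)z^t$.

\subsection{Symbolic Sums}

We store functions in a weighted and parametric analogue of the formal sums used in \cite{BZ}. A \emph{symbolic sum of type $(k,d)$} is a list of pairs $(Q_1,w_1),\ldots,(Q_r,w_r)$. Each $Q_i\subset\RR^k\times\RR^d$ is a rational polytope given by linear inequalities, and each $w_i$ is a polynomial in $k+d$ variables with integer coefficients. The list represents the function
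\[
  G:\ZZ^k\to\ZZ,\qquad
  G(t)=\sum_{i=1}^r\ \sum_{x\in\ZZ^d,\ (t,x)\in Q_i}w_i(t,x).
\]
Polytopes may be empty or lower-dimensional, and equations are written as pairs of inequalities. The \emph{size} of the list is its binary length plus the largest degree of a weight. For a positive integer $N$ we obtain an $N$-periodic function
\[
  G_N(t)=G(t\bmod N),
\]
where $t\bmod N\in[0,N)^k$. For fixed $k$ and $d$, Cramer's rule gives a box containing all $Q_i$. From it we compute in polynomial time an integer $B\geq1$ with $2|G(t)|\leq B$ for all $t$.

\subsection{From Polytopes to Rational Functions}
\label{sec:conversion}

Polyhedral Omega lifts a system of inequalities to a simplicial cone, eliminates the extra coordinates by Lawrence--Varchenko decompositions, and applies Barvinok's decomposition to the resulting cones. After translating a polytope into the non-negative orthant, this yields Barvinok's theorem in the form we need.

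\begin{theorem}[Barvinok \cite{Barvinok}; see {\cite[Section~4.4]{BZ}}]\label{thm:barvinok}
Fix $n$. Given a rational polytope $Q\subset\RR^n$ by linear inequalities, one can compute in polynomial time integers $\epsilon_i$ and vectors $u_i,v_{ij}\in\ZZ^n$ with $v_{ij}\neq0$ such that
\begin{equation}\label{eqn:short}
  \Phi_Q(z):=\sum_{x\in Q\cap\ZZ^n}z^x=\sum_i\epsilon_i\frac{z^{u_i}}{\prod_{j=1}^n(1-z^{v_{ij}})}.
\end{equation}
\end{theorem}

\section{Spectral Omega -- the New Algorithm}
\label{sec:algorithm}

Spectral Omega has four steps. The last three are repeated until the period lattice has been found.

\begin{enumerate}
\item \emph{Lifting the Coefficients.} Each coefficient of the quasi-polynomial is written, up to a constant factor, as $g=G_N$ for a symbolic sum $G$.
\item \emph{Windowing.} For a candidate period $h$, the difference $\Delta_hg$ is multiplied by a window. The window is so wide that the Fourier transform of the product can reach its mean energy only near a frequency of $\Delta_hg$.
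\item \emph{Iterative Determination of Digits.} A point with nearly this much energy is found one binary digit at a time. Rounding it gives a frequency.
\item \emph{Refining the Lattice.} The frequency rules out $h$, and it cuts the lattice of candidate periods down to a proper sublattice.
\end{enumerate}

\subsection{Lifting the Coefficients}
\label{sec:coefficients}

Consider a quasi-polynomial $p(t)=\sum_{\alpha\in[0,D]^k}c_\alpha(t)t^\alpha$ with $N$-periodic coefficients $c_\alpha$. On each residue class modulo $N$ it is a polynomial, so its coefficients can be recovered by interpolation. The point is that one interpolation formula serves all residue classes.

\begin{lemma}\label{lem:coefficients}
Fix $k$ and $d$. Suppose we are given $N$, the number $D$ in unary, a point $t_0\in N\ZZ^k$, and a symbolic sum $H$ of type $(k,d)$ that agrees with $p$ on $t_0+[0,(D+1)N)^k$. Then for each $\alpha$ we can compute in polynomial time a symbolic sum $G$ of type $(k,d)$ with $G_N=(D!\,N^D)^kc_\alpha$.
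\end{lemma}

\begin{proof}
Let $t\in[0,N)^k$. For $i\in[0,D]^k$, the polynomial $\sum_\alpha c_\alpha(t)T^\alpha$ takes the value $H(t_0+t+Ni)$ at $T=t_0+t+Ni$. By Lagrange interpolation,
\[
  \sum_\alpha c_\alpha(t)T^\alpha
  =\sum_{i\in[0,D]^k}H(t_0+t+Ni)\prod_{j=1}^k\ \prod_{\substack{0\leq l\leq D\\ l\neq i_j}}\frac{T_j-t_{0,j}-t_j-Nl}{N(i_j-l)}.
\]
The product $\prod_{l\neq i_j}(i_j-l)=\pm\, i_j!\,(D-i_j)!$ divides $D!$. Comparing coefficients of $T^\alpha$ therefore gives
\[
  (D!\,N^D)^kc_\alpha(t)=\sum_i w_{i,\alpha}(t)\,H(t_0+t+Ni)
\]
with integer polynomials $w_{i,\alpha}$ of polynomial size. Each of the $(D+1)^k$ summands is a symbolic sum. It arises from $H$ by translating the polytopes and weights and multiplying the weights by $w_{i,\alpha}$.
\end{proof}

For the rest of this section, $g=G_N$ for a symbolic sum $G$ of type $(k,d)$, and $B$ is the bound on $2|G|$ from above.

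\subsection{Windowing}

Fix $h\in\ZZ^k$ and let $f=\Delta_hg$. This function is integer-valued and $N$-periodic, and $|f|\leq B$.

We would like to search $(\ZZ/N\ZZ)^k$ for a frequency by descending a chain of subgroups of small index. Finding such a chain would mean factoring $N$, and if $N$ has a large prime factor there is none. Following Shor \cite{Shor}, we work modulo a power of two instead, and use a window to connect the two moduli. Let
\[
  R=4kN^6B^2,\qquad
  W(t)=\#\{(s_1,\ldots,s_k)\mid s_l\in\ZZ^k\cap[0,R)^k,\ s_1+\ldots+s_k=t\}.
\]
For $k=1$ the window $W$ is the indicator function of an interval. For larger $k$, the $k$-fold convolution makes its Fourier transform decay quickly enough along the coordinate axes. Define
\[
  \varphi(t)=W(t)f(t),\qquad
  F(\theta)=\sum_{t\in\ZZ^k}\varphi(t)\,\e(-\theta\cdot t),\qquad
  E=\sum_{t\in\ZZ^k}\varphi(t)^2 .
\]
The function $\varphi$ is supported in $[0,kR)^k$, and $E$ is a non-negative integer.

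\begin{lemma}\label{lem:rounding}
We have $E=0$ if and only if $f=0$. Suppose $f\neq0$, and let $\theta\in\RR^k$ satisfy $|F(\theta)|^2\geq E/2$. If $\xi^*$ is obtained by rounding each coordinate of $N\theta$ to a nearest integer, then $\xi^*\bmod N$ is a frequency of $f$.
\end{lemma}

\begin{proof}
If $f=0$, then $E=0$. So let $f\neq0$. The total mass of $W$ is $R^{k^2}$. Since $N$ divides $R$, this mass is spread equally over the $N^k$ residue classes modulo $N$. On one of these classes $|f|\geq1$, so $\sum_t|\varphi(t)|\geq R^{k^2}N^{-k}$. The support of $\varphi$ has at most $(kR)^k$ points, and Cauchy--Schwarz gives
\begin{equation}\label{eqn:energy}
  E\geq k^{-k}N^{-2k}R^{2k^2-k}>0.
\end{equation}

Let $\sigma(\alpha)=\sum_{s=0}^{R-1}\e(\alpha s)$. Then $|\sigma(\alpha)|\leq R$ and $|\sigma(\alpha)|\leq1/(2\|\alpha\|)$. Inserting the Fourier expansion of $f$ into $F$, we get
\[
  F(\theta)=\sum_{\xi\in(\ZZ/N\ZZ)^k}\hat f(\xi)\prod_{j=1}^k\sigma(\xi_j/N-\theta_j)^k .
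\]
If $\xi\not\equiv\xi^*\pmod N$, then $\|\xi_j/N-\theta_j\|\geq1/(2N)$ for some $j$. The product belonging to $\xi$ then has absolute value at most $N^kR^{k(k-1)}$. There are $N^k$ values of $\xi$, and $|\hat f(\xi)|\leq B$. Hence $\hat f(\xi^*)=0$ would imply $|F(\theta)|\leq N^{2k}BR^{k^2-k}$. Together with \eqref{eqn:energy} this would give
\[
  \frac{|F(\theta)|^2}{E}\leq\frac{k^kN^{6k}B^2}{R^k}=\frac{B^2}{4^kB^{2k}}\leq\frac14,
\]
contrary to the assumption on $\theta$.
\end{proof}

\subsection{Iterative Determination of Digits}

Let $q$ be the least integer with $2^q\geq kR$. We look for $\theta$ among the points $y/2^q$. For $0\leq a\leq q$ and $y\in[0,2^a)^k$, let
\[
  E_a(y)=2^{-k(q-a)}\sum_{j\in[0,2^{q-a})^k}\left|F\!\left(\frac{y+2^aj}{2^q}\right)\right|^2
\]
be the mean energy of the points whose last $a$ binary digits are those of $y$. By definition,
\begin{equation}\label{eqn:mean}
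  E_q(y)=|F(y/2^q)|^2
  \qquad\text{and}\qquad
  E_a(y)=2^{-k}\sum_{\varepsilon\in\{0,1\}^k}E_{a+1}(y+2^a\varepsilon)\quad\text{for }a<q.
\end{equation}

Now expand $|F(\theta)|^2=\sum_{t,t'}\varphi(t)\varphi(t')\,\e(-\theta\cdot(t-t'))$. The mean of $\e(-j\cdot(t-t')/2^{q-a})$ over all $j$ is $1$ if $t-t'\in2^{q-a}\ZZ^k$, and it is $0$ otherwise. Thus the average over frequencies turns into a linear constraint:
\begin{equation}\label{eqn:bucket}
  E_a(y)=\sum_{\substack{t,t',v\in\ZZ^k\\ t-t'=2^{q-a}v}}\varphi(t)\,\varphi(t')\,\e(-y\cdot v/2^a).
\end{equation}
For $a=0$, only pairs with $t=t'$ contribute, because $\varphi$ is supported in $[0,2^q)^k$. Hence $E_0(0)=E$.

In Section~\ref{sec:complexity} we will use \eqref{eqn:bucket} to compute $E_a(y)$ to any desired accuracy. Granting this, we can apply the method of conditional expectations, as in Algorithm~\ref{alg:find}.

\begin{algorithm}[ht]
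\Input{A symbolic sum $G$, a modulus $N$ and a vector $h\in\ZZ^k$.}
\Output{A frequency of $\Delta_hG_N$, or \textsf{none} if $\Delta_hG_N=0$.}
compute $B$, $R$ and $q$\;
compute the integer $E=E_0(0)$ by rounding an approximation with error at most $1/4$\;
\lIf{$E=0$}{\Return \textsf{none}}
$y\leftarrow0$\;
\For{$a=0,\ldots,q-1$}{
  for each $\varepsilon\in\{0,1\}^k$, approximate $E_{a+1}(y+2^a\varepsilon)$ with error at most $1/(4q)$\;
  $y\leftarrow y+2^a\varepsilon$ for an $\varepsilon$ with the largest approximation\;
}
\Return the vector $Ny/2^q$, rounded coordinatewise and reduced modulo $N$
\caption{\findf\label{alg:find}}
\end{algorithm}

\begin{lemma}\label{lem:find}
Algorithm~\ref{alg:find} is correct.
\end{lemma}

\begin{proof}
The test $E=0$ is correct by Lemma~\ref{lem:rounding}. Otherwise $E\geq1$. By \eqref{eqn:mean}, some $\varepsilon$ satisfies $E_{a+1}(y+2^a\varepsilon)\geq E_a(y)$. The one that is chosen therefore satisfies $E_{a+1}(y+2^a\varepsilon)\geq E_a(y)-1/(2q)$. After $q$ iterations,
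\[
  |F(y/2^q)|^2=E_q(y)\geq E-\tfrac12\geq E/2,
\]
and Lemma~\ref{lem:rounding} applies.
\end{proof}

\subsection{Refining the Lattice}

A function may have exponentially many frequencies, but a few of them already determine its period lattice. Algorithm~\ref{alg:lattice} asks only for frequencies that tell it something new.

\begin{algorithm}[ht]
\Input{A symbolic sum $G$ and a modulus $N$.}
\Output{A basis of $\Lambda(G_N)$.}
$\Lambda\leftarrow\ZZ^k$, stored throughout by its basis in Hermite normal form\;
\While{$\findf(G,N,h)$ returns a frequency $\xi$ for some basis vector $h$ of $\Lambda$}{
  $\Lambda\leftarrow\{h'\in\Lambda\mid\xi\cdot h'\equiv0\pmod N\}$\;
}
\Return the basis of $\Lambda$
\caption{\perl\label{alg:lattice}}
\end{algorithm}

\begin{lemma}\label{lem:lattice}
Algorithm~\ref{alg:lattice} is correct and updates $\Lambda$ at most $k\log_2N$ times.
\end{lemma}

\begin{proof}
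By Lemma~\ref{lem:duality}, each returned $\xi$ is a frequency of $g$ with $\xi\cdot h\not\equiv0\pmod N$. So an update preserves the inclusions $N\ZZ^k\subseteq\Lambda(g)\subseteq\Lambda$, and it removes $h$ from $\Lambda$. The index of $\Lambda$ in $\ZZ^k$ at least doubles each time and never exceeds $N^k$. When the loop ends, all basis vectors of $\Lambda$ are periods of $g$, whence $\Lambda=\Lambda(g)$.
\end{proof}

For $k=1$ and $\Lambda=n\ZZ$, the update simply replaces $n$ by $\operatorname{lcm}(n,N/\gcd(N,\xi))$.

\section{Computational Complexity}
\label{sec:complexity}

It remains to compute the numbers $E_a(y)$. We first show that they are exponential sums over polytopes of bounded dimension, and then evaluate such sums.

\subsection{Structure Theorem}

For a rational polytope $Q\subset\RR^n$, an integer polynomial $w$ and $\theta\in\QQ^n$, write
\[
  S(Q,w,\theta)=\sum_{x\in Q\cap\ZZ^n}w(x)\,\e(\theta\cdot x).
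\]

\begin{theorem}\label{thm:structure}
Fix $k$ and $d$, and let $G$ be a symbolic sum of type $(k,d)$ with $r$ terms. Every $E_a(y)$ is a sum of $4r^2$ expressions $S(Q,w,\theta)$ in dimension $n=2d+2k^2+7k$. These can be written down in time polynomial in the sizes of $G$, $N$ and $h$.
\end{theorem}

\begin{proof}
For each term $(Q_i,w_i)$ of $G$, consider the system
\begin{gather*}
  s_1,\ldots,s_k\in[0,R-1]^k,\qquad s_1+\ldots+s_k=t,\\
  \tau=t+h-Nu,\qquad \tau\in[0,N-1]^k,\qquad (\tau,x)\in Q_i
\end{gather*}
in the variables $t,s_1,\ldots,s_k,u,\tau\in\RR^k$ and $x\in\RR^d$, with weight $w_i(\tau,x)$. The system defines a polytope. For $t\in\ZZ^k$, the first line has $W(t)$ integer solutions. The second line determines $u$ and forces $\tau=(t+h)\bmod N$. Hence these $r$ weighted polytopes represent $W(t)g(t+h)$. The same polytopes with $h=0$ and negated weights represent $-W(t)g(t)$. So $\varphi$ is a symbolic sum of type $(k,d+k^2+2k)$ with $2r$ terms.

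Substitute this sum for both factors in \eqref{eqn:bucket}. For each pair of terms, we take the product of the two polytopes and adjoin the variable $v$ together with the equation $t-t'=2^{q-a}v$. The result is a polytope in a space of dimension $2(d+k^2+3k)+k$. Its weight is the product of the two weights, and its phase is $-y\cdot v/2^a$. All new constants have $O(\log(2NB))$ bits, apart from the given vector $h$.
\end{proof}

In particular, neither the dimension nor the number of terms depends on how far the search has progressed.

\subsection{Complexity of Evaluation}

For $\theta=0$ the sums $S(Q,w,\theta)$ are computed in \cite{DHKW}. For general $\theta$ they may be algebraic numbers of exponential degree, so we evaluate them numerically. The only obstacle is that single terms of \eqref{eqn:short} can have poles at the point of interest. We avoid the poles by moving slightly off the unit torus, and the same perturbation produces the weight.

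\begin{lemma}\label{lem:evaluation}
Fix $n$. Given $Q$, $w$, $\theta$ and a positive integer $p$, one can approximate $S(Q,w,\theta)$ with error at most $2^{-p}$ in time polynomial in $p$, in $\deg w$ and in the binary length of the data.
\end{lemma}

\begin{proof}
Compute \eqref{eqn:short}, and an integer $X\geq1$ with $Q\subset[-X,X]^n$. Let $V$ be an integer larger than twice the absolute value of every entry of every $v_{ij}$. Put $c=(1,V,\ldots,V^{n-1})$ and $K=V^n$. Then $0<|c\cdot v_{ij}|<K$. Consequently, $(c+K\beta)\cdot v_{ij}$ is a non-zero integer for every $\beta\in\ZZ^n$.

For a rational number $0<\eta\leq1/(nKX)$, let
\[
  \tilde w(x)=\exp(\eta\,c\cdot x)\;
  w\!\left(\frac{\exp(K\eta x_1)-1}{K\eta},\ldots,\frac{\exp(K\eta x_n)-1}{K\eta}\right).
\]
On $[-X,X]^n$, the $l$-th argument of $w$ differs from $x_l$ by at most $K\eta X^2\leq X$. The first factor differs from $1$ by at most $2nK\eta X$. Let $Y\geq1$ bound both $|w|$ and $\sum_l|\partial_lw|$ on $[-2X,2X]^n$. We can take $\log Y$ polynomial in the input size and $\deg w$. Then $|\tilde w-w|\leq3nKX^2Y\eta$ on $Q$. Since $Q$ contains at most $(3X)^n$ lattice points, we can choose $\eta$ of polynomial bit length such that replacing $w$ by $\tilde w$ changes the sum by at most $2^{-p-1}$. We also choose $\eta$ so small that
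\[
  |\eta(c+K\beta)\cdot u_i|\leq1
  \quad\text{and}\quad
  |\eta(c+K\beta)\cdot v_{ij}|\leq1
  \qquad\text{for all }i,j\text{ and all }\beta\in[0,\deg w]^n.
\]

Expanding gives $\tilde w(x)=\sum_\beta\gamma_\beta\exp(\eta(c+K\beta)\cdot x)$, where $\beta$ ranges over $[0,\deg w]^n$ and the $\gamma_\beta$ are rational numbers computable in polynomial time. Therefore
\[
  \sum_{x\in Q\cap\ZZ^n}\tilde w(x)\,\e(\theta\cdot x)=\sum_\beta\gamma_\beta\,\Phi_Q(z_\beta),
  \qquad
  (z_\beta)_l=\e(\theta_l)\exp(\eta(c_l+K\beta_l)).
\]
We evaluate $\Phi_Q(z_\beta)$ by \eqref{eqn:short}. Every monomial there has the form $\exp(\rho)\,\e(\alpha)$ with rational $\rho\in[-1,1]$ and a rational $\alpha$ that we reduce modulo $1$ exactly. Taylor series give it to polynomially many bits in polynomial time. For the monomials in the denominators we have $|\rho|\geq\eta$, so
\[
  |1-z_\beta^{v_{ij}}|\geq|1-\exp(\rho)|\geq\eta/2.
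\]
Thus there are polynomially many operations, and all intermediate values and all reciprocals of divisors are bounded by $2$ to a polynomial power. A working precision of polynomially many bits keeps the remaining error below $2^{-p-1}$.
\end{proof}

\subsection{Summary of Complexity Analysis}

We can now state the general result.

\begin{theorem}\label{thm:main}
Fix $k$ and $d$. Given a symbolic sum $G$ of type $(k,d)$ and a positive integer $N$ in binary, Algorithm~\ref{alg:lattice} computes a basis of $\Lambda(G_N)$ in deterministic polynomial time.
\end{theorem}

\begin{proof}
Correctness follows from Lemmas~\ref{lem:find} and~\ref{lem:lattice}. Since $N\ZZ^k\subseteq\Lambda$ throughout, the entries of the Hermite normal form are at most $N$, and each update takes polynomial time \cite{Schrijver}. The algorithm approximates at most $k(1+k\log_2N)(1+2^kq)$ numbers $E_a(y)$, where $q=O(\log(2NB))$. By Theorem~\ref{thm:structure}, each is a sum of $4r^2$ exponential sums in fixed dimension. We approximate these with error $1/(16r^2q)$ by Lemma~\ref{lem:evaluation}, add them, and take the real part.
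\end{proof}

Part~(1) of the next theorem contains Woods' conjecture.

\begin{theorem}\label{thm:applications}
Each of the following can be computed in deterministic polynomial time.
\begin{enumerate}
\item For fixed $d$ and a rational polytope $P\subset\RR^d$: the minimum period of each coefficient $c_j$ of $L_P$, and the minimum period of $L_P$.
\item For fixed $n$, a matrix $A\in\ZZ_{\geq0}^{k\times n}$ of rank $k$ without zero columns, and a point $b\in\ZZ^k$ that lies on no hyperplane spanned by columns of $A$: the period lattices of the coefficients of the quasi-polynomial that equals
\[
  \pi_A(t)=\#\{x\in\ZZ^n_{\geq0}\mid Ax=t\}
\]
on the open cell containing $b$ of this hyperplane arrangement.
\item For fixed $s$ and a rational function $\sum_i\gamma_iz^{a_i}/\prod_{j=1}^{s_i}(1-z^{b_{ij}})$ in one variable, with $\gamma_i,a_i\in\ZZ$, positive integers $b_{ij}$ and $s_i\leq s$: the least common multiple of the multiplicative orders of its non-zero poles.
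\item For fixed $\ell$ and a full-dimensional rational simplex $P\subset\RR^d$, with $d\geq\ell$ part of the input: the minimum periods of $c_d,\ldots,c_{d-\ell}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) In fixed dimension, the vertices of $P=\{x\mid Ax\geq b\}$ and their common denominator $N$ can be computed in polynomial time. The polytope
\[
  \{(t,x)\mid N\leq t\leq(d+2)N,\ Ax\geq tb\}
\]
with weight $1$ represents $L_P$ on $[N,(d+2)N]$. Apply Lemma~\ref{lem:coefficients} with $k=1$, $D=d$ and $t_0=N$, and then Theorem~\ref{thm:main}. This gives the minimum periods of the $c_j$. Their least common multiple is the minimum period of $L_P$.

(2) On each open cell, $\pi_A$ is a quasi-polynomial of degree at most $D=n-k$. Its coefficients are $N$-periodic, where $N$ is the least common multiple of the non-zero maximal minors of $A$ \cite{BrionVergne,Sturmfels}. Each hyperplane has an integer normal $\nu$ of polynomial size, and $|\nu\cdot b|\geq1$. Choose an integer $\lambda$ larger than $(D+1)\|\nu\|_1$ for all these normals, and let $t_0=\lambda Nb$. Then the box $t_0+[0,(D+1)N]^k$ lies in the cell of $b$. On this box, $\pi_A$ is represented by the constraints $x\geq0$, $Ax=t$ with weight $1$. Conclude as in (1).

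(3) As in the MacMahon lifting \cite[Section~2.5]{BZ}, the coefficient of $z^t$ in the expansion at the origin is
\[
  \sum_i\gamma_i\,\#\Big\{x\in\ZZ_{\geq0}^{s_i}\ \Big|\ a_i+\sum_jb_{ij}x_j=t\Big\}.
\]
On any bounded interval this is a symbolic sum of type $(1,s)$, with unused coordinates set to zero. For $t>\max_ia_i$ it is a quasi-polynomial of degree at most $s$ with period $N=\operatorname{lcm}(b_{ij})$. We find its minimum period as in (1). By Section~\ref{sec:frequencies}, this is the desired number.

(4) Baldoni, Berline, De Loera, K\"oppe and Vergne \cite{BBDKV} give a polynomial-time algorithm, for fixed $\ell$, that writes each of these coefficients as a sum of terms
\[
  w(a_1t\bmod m_1,\ldots,a_\ell t\bmod m_\ell).
\]
Here the $a_j$ and $m_j\geq1$ are integers, and $w$ is a rational polynomial of polynomially bounded degree. Let $N$ be the least common multiple of all moduli that occur. On $[0,N)$, such a term is represented by the constraints $0\leq t\leq N-1$ and $0\leq a_jt-m_jx_j\leq m_j-1$, with weight $w(a_1t-m_1x_1,\ldots,a_\ell t-m_\ell x_\ell)$. After clearing denominators we have a symbolic sum of type $(1,\ell)$, and Theorem~\ref{thm:main} applies.
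\end{proof}

\subsection{Lower Bounds}

Both reductions below encode subsets by roots of unity, an idea due to Plaisted \cite{Plaisted}; see also \cite{GKS} for counting problems. What we add is the realization by polytopes. The first shows that part~(1) of Theorem~\ref{thm:applications} needs the dimension to be fixed, unless $\mathrm{P}=\mathrm{NP}$.

\begin{proposition}\label{prop:np}
If $d$ is part of the input, Problem~\ref{prb:period} is NP-hard, even for simplices.
\end{proposition}

\begin{proof}
We are given a graph on $\{1,\ldots,n\}$ with at least one edge and an integer $1\leq\kappa\leq n$, and we ask for an independent set of size $\kappa$. Let $p_1,\ldots,p_n$ be the first $n$ odd primes and let $N$ be their product. Let the list $N_1,\ldots,N_m$ consist of $N/(p_up_v)$ for each edge $uv$, together with $\kappa-1$ copies of $N$. Choose $m_i\in(N,2N]$ with $m_i\equiv0\pmod{N_i}$ and $m_i\equiv2\pmod{N/N_i}$. Then $\gcd(m_i,N)=N_i$ and $\gcd(m_i-1,N)=1$.

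Let $C_i\subset\RR^2$ be the cone generated by $(0,1)$ and $(m_i,m_i-1)$, graded by the second coordinate. The lattice points in its fundamental parallelepiped are $(j,j)$ for $0\leq j<m_i$. Let $C$ be the product of the $C_i$ and of $n$ copies of $\RR_{\geq0}$, where the generator of the $v$-th copy has degree $N/p_v$. The points of degree $1$ in $C$ form a rational simplex $P$, whose Ehrhart series is
\[
  \prod_{i=1}^m\frac{1-z^{m_i}}{(1-z)^2(1-z^{m_i-1})}\ \prod_{v=1}^n\frac1{1-z^{N/p_v}}.
\]

Let $\zeta\neq1$ be an $N$-th root of unity, and let $T$ be the set of those $v$ for which $p_v$ does not divide the order of $\zeta$. Every proper subset $T$ arises in this way. If $T$ contains $e(T)$ edges, then $|T|$ factors of the denominator and $e(T)+\kappa-1$ factors of the numerator vanish at $\zeta$. So $\zeta$ is a pole if and only if $|T|-e(T)\geq\kappa$. An independent set of size $\kappa$ is a proper subset with this property. Conversely, deleting one end of each edge from such a $T$ leaves an independent set of size at least $\kappa$.

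All other poles have multiplicative order coprime to $N$. Hence the minimum period of $L_P$ has a common factor with $N$ exactly when the graph has an independent set of size $\kappa$.
\end{proof}

The second reduction concerns the normal form of the Ehrhart series. Its denominator determines the minimum period, but even the degree of that denominator is hard to compute.

\begin{proposition}\label{prop:sharp}
It is \#P-hard to compute the degree of the denominator of the Ehrhart series of a rational polygon, written in lowest terms.
\end{proposition}

\begin{proof}
Let $b_1,\ldots,b_m\geq3$ be integers, and let $P_0=\conv\{(i,-i(i-1))\mid0\leq i\leq m\}$. The $i$-th upper edge of $P_0$ has lattice length $1$ and slope $-2(i-1)$. Attach to it the triangle
\[
  \conv\{(0,0),\,(1,0),\,(1-1/b_i,1/b_i)\}
\]
by a lattice translation and the shear $(x,y)\mapsto(x,y-2(i-1)x)$. The two new edges have slopes $-2(i-1)+1/(b_i-1)$ and $-2(i-1)-1$. The resulting sequence of slopes is decreasing, so the union is a convex polygon $P$.

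The cone over the $i$-th triangle is unimodular, with generators of degrees $1$, $1$ and $b_i$. Therefore the Ehrhart series of $P$ equals
\[
  \frac1{(1-z)^2}\sum_{i=1}^m\frac1{1-z^{b_i}}
\]
plus a function whose only pole is $1$. The residue at $\zeta\neq1$ is $-\zeta(1-\zeta)^{-2}\sum1/b_i$, summed over those $i$ with $\zeta^{b_i}=1$. No cancellation can occur, and all these poles are simple. The pole at $1$ has order $3$. So the denominator has degree $U+2$, where $U$ is the number of $\zeta$ with $\zeta^{b_i}=1$ for some $i$.

Counting the vertex covers of a graph is \#P-hard \cite{Valiant}. Take a graph on $\{1,\ldots,n\}$ with $n\geq3$ and at least one edge. Put $M=2^nn!-1$ and $r_v=2+M(1+v\cdot n!)$. Then $r_v\equiv2\pmod M$ and $r_v\equiv1\pmod{n!}$. Every prime factor of $r_u-r_v$, for $u\neq v$, divides $M$ or $n!$, so the $r_v$ are pairwise coprime. For each edge $uv$, include the number $\prod_{l\neq u,v}r_l$ among the $b_i$.

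A root of unity of order dividing $\prod_vr_v$ is uniquely a product $\prod_v\zeta_v$ with $\zeta_v^{r_v}=1$. It is counted by $U$ if and only if $S=\{v\mid\zeta_v\neq1\}$ is not a vertex cover. Thus $U$ is the sum of $\prod_{v\in S}(r_v-1)$ over all non-covers $S$. Modulo $M$ this is the number of non-covers, which we can read off because $M>2^n$.
\end{proof}

\section{Comparison with Related Work}
\label{sec:related}

\subsection{Comparison with Generating Function Methods}

The closest earlier work is that of Woods \cite{Woods}. The test $E=0$ in Algorithm~\ref{alg:find} plays the role of his test for a given period, and we claim no novelty for it. The difference lies in what happens when a candidate is rejected. His method has to obtain the next candidate from the prime factors of $N$. Spectral Omega continues the computation and extracts a frequency, which supplies the next candidate through a greatest common divisor.

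The translation between counting functions and short rational functions is well established \cite{BarvinokWoods,VerdoolaegeWoods}. The order in which we use it resembles that in \cite{BZ}. If each new digit were imposed by a Hadamard product with the preceding rational function, the number of factors in the denominators could grow in every round, and this number enters the exponent of the running time. In Spectral Omega, only the lattice $\Lambda$ and the digits $y$ are carried from one round to the next. Every energy is lifted afresh from the original system and converted once. Any algorithm that realizes Theorem~\ref{thm:barvinok} can be used for this conversion.

\subsection{Comparison with Fourier Methods}

The window and the rounding step are adapted from \cite{Shor}, and the splitting of frequencies by their last digits from \cite{GoldreichLevin,KushilevitzMansour,Mansour}. Schwarz and Van den Nest \cite{SchwarzVanDenNest} use such a search to simulate quantum circuits whose output distribution is approximately sparse. These classical algorithms estimate energies from samples, which limits them to inverse polynomial accuracy. The limitation is unavoidable when only function values are available, since classical period finding then needs exponentially many queries \cite{Cleve}.

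We make no sparsity assumption. For instance, the indicator function of $n\ZZ$ has $n$ Fourier coefficients of equal size, and Algorithm~\ref{alg:find} handles it like any other function. This is possible because Theorem~\ref{thm:structure} uses the polyhedral description of the function, and not merely its values.

\section{Summary and Future Research}
\label{sec:summary}

We have shown that the minimum period of an Ehrhart quasi-polynomial can be computed in deterministic polynomial time in fixed dimension (Theorem~\ref{thm:applications}), as Woods conjectured. The proof reduces periods to frequencies (Lemma~\ref{lem:duality}), frequencies to mean energies (Lemma~\ref{lem:find}), and mean energies to lattice point sums in a lifted space of bounded dimension (Theorem~\ref{thm:structure}). Unless $\mathrm{P}=\mathrm{NP}$, the restriction on the dimension is necessary (Proposition~\ref{prop:np}).

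On the practical side, Spectral Omega has not been implemented, and we have not optimized its parameters. For a polytope in $\RR^d$, Theorem~\ref{thm:structure} uses $2d+9$ coordinates. Some of them are determined by equations, and it would be useful to know how far this number can be lowered.

On the theoretical side, our algorithm finds enough poles of the Ehrhart series to determine the period, but it does not choose which ones. Can one decide in deterministic polynomial time, in fixed dimension, whether a primitive $m$-th root of unity is a pole, for a given $m$ in binary? Proposition~\ref{prop:sharp} shows that counting all poles is hard, but it leaves this question open.

\end{document}
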